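# A short proof of the classification of dependently sorted algebraic theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leena Subramaniam's classification theorem identifies $C$-contextual categories, for a locally finite direct category $C$, with finitary monads on presheaves on $C$. The original proof rests on a construction of "free replacements" by nested inductions. We give a short proof without that construction: the required universal property comes from a right Kan extension and the Yoneda lemma. The proof also gives an intrinsic description of $C$-contextual categories. Finally, we show that free replacements need not exist, so the new proof closes a gap in the original one.

## 1. Introduction

The main theorem of the thesis [LS] is the following. The definitions are recalled in §2 and in the appendix.

**Theorem** ([LS, §1.4]). *Let $C$ be a locally finite direct category. The following categories are equivalent:*

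1. *monoids in cartesian $C$-collections;*
2. *finitary monads on $\widehat C=[C^{op},\mathbf{Set}]$;*
3. *$C$-sorted theories;*
4. *$C$-contextual categories.*

**Previous results.** The equivalences (1) ≃ (2) ≃ (3) are the classical monad–theory correspondence, for which [LS] cites Berger, Melliès and Weber [BMW]. The appendix recalls their proof.

The substance of the theorem is (3) ≃ (4). For a single sort, a comparison of this kind is due to Voevodsky [V2]. For general $C$, the only argument I know is the one in [LS], in a chapter that is partly joint work with Lumsdaine. It associates to a theory a contextual category of finite cell complexes of models. To prove the universal property of that category, it covers each complex by a finitely generated free model, called a *free replacement*. The cover is built by an induction on the complex, containing an induction on a boundary, containing a case distinction. A third induction, on a pushout of nerves, is meant to verify it.

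**What is new.**

- We prove (3) ≃ (4), as stated in [LS], without free replacements and without computing any colimit of models (§4). We write down the presheaf that the desired extension must represent. One induction on length (Lemma 2) then gives the structure map, the extension, and the uniqueness of the extension.
- We characterise $C$-contextual categories intrinsically, and answer negatively the question in [LS] whether every contextual category is one (§5.1).
- We show that free replacements fail to exist already for strict 2-categories (§5.2).

**Credit for the tools.** The contextual category attached to a theory is the one proposed in [LS]. Lemma 1 collects facts from [Ma] and [LS]. Towers and the recursion in Lemma 2 follow Voevodsky [V1]. The term *basis* is due to Almeida [Al], who traces the idea to Taylor and proves that weak morphisms out of a contextual category with a basis can be made strict. Lemma 2 is a form of that principle with a uniqueness clause.

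Both lemmas are proved in full. Beyond elementary category theory, §§2–4 use one outside fact: the category of set-valued models of a small limit sketch is cocomplete [AR, §1.C].

## 2. Definitions

**Contextual categories** [Ca]. A contextual category is a small category whose objects have lengths in $\mathbb N$, with the following structure.

- There is a unique object $1$ of length $0$, and it is terminal.
- Each object $A$ of length $n+1$ has a *parent* $\mathrm{ft}A$ of length $n$ and a projection $p\colon A\to \mathrm{ft}A$.
- For each $s\colon X\to\mathrm{ft}A$ there are an object $s^*A$ with parent $X$ and a map $q(s,A)\colon s^*A\to A$. The square $p\circ q(s,A)=s\circ p$ is a pullback, called *canonical*. These choices are strictly functorial in $s$.

A *contextual functor* preserves all this structure strictly. A functor from a contextual category to any category is *weakly contextual* if it preserves the terminal object and sends canonical pullbacks to pullbacks. *Lex* means preserving finite limits, and $y$ denotes a Yoneda embedding.

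A *basis* of a contextual category is a family of projections $p_c\colon P_c\to B_c$ such that each object of positive length is $\gamma^*P_c$ for exactly one pair $(c,\gamma)$.

**Towers.** Let $\mathcal E$ be a locally small category with finite limits, and let $u=(u_c\colon \tilde U_c\to U_c)$ be a set-indexed family of maps in $\mathcal E$. A map into $U_c$ is always understood to come with its index $c$.

We define *towers* $A$ and objects $|A|\in\mathcal E$ recursively. The empty tower $1$ has $|1|$ terminal. For each tower $A$ and each $\gamma\colon|A|\to U_c$ there is a new tower $A.\gamma$ with parent $A$. The object $|A.\gamma|$ is a chosen pullback of $u_c$ along $\gamma$, with projections $p$ to $|A|$ and $v_\gamma$ to $\tilde U_c$.

A morphism $s\colon A'\to A$ is a map $|A'|\to|A|$. Put $s^*(A.\gamma)=A'.(\gamma s)$, and define $q=q(s,A.\gamma)$ by $pq=sp$ and $v_\gamma q=v_{\gamma s}$. By pasting of pullbacks and uniqueness of $q$, this is a contextual category $\mathrm{Tow}(\mathcal E,u)$.

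**The sorts.** Fix a small category $C$ that is *locally finite*, meaning that each slice $C/c$ is finite, and *direct*. The latter means that the relation $d<c$, "there is a non-identity arrow $d\to c$", is well-founded. The non-identity arrows into $c$ form a subpresheaf $\partial c\subset yc$. Put
$$K=\mathrm{Tow}\big(\widehat C^{\,op},\ (\partial c\subset yc)_{c\in C}\big).$$
Thus an object $\Gamma$ of $K$ is a finite sequence of cell attachments building a presheaf $|\Gamma|$, and $K(\Gamma,\Delta)=\widehat C(|\Delta|,|\Gamma|)$. In [LS], $K$ is the opposite of the category of cell contexts, and is called the initial $C$-contextual category.

**Theories.** A *$C$-sorted theory* is an identity-on-objects lex functor $j\colon K\to\mathbb L$. Morphisms of theories are functors under $K$. The appendix checks that this agrees with the definition in [LS], after passing to opposite categories.

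A *model* of $\mathbb L$ is a functor $M\colon\mathbb L\to\mathbf{Set}$ such that $Mj$ is lex. These are the models of a limit sketch, so they form a cocomplete category $\mathrm{Mod}\,\mathbb L$.

**$C$-contextual categories.** A contextual functor $f\colon K\to D$ factors as
$$K\xrightarrow{\ j\ }\mathbb L_f\xrightarrow{\ \iota\ }D,\qquad \mathbb L_f(\Gamma,\Delta)=D(f\Gamma,f\Delta),$$
with $j$ the identity on objects and $\iota$ fully faithful. We call $f$ a *$C$-contextual category* if it has the following property.

> For every contextual category $D'$ and every functor $h\colon\mathbb L_f\to D'$ such that $hj$ is contextual, there is a unique contextual functor $k\colon D\to D'$ with $k\iota=h$.

Morphisms of $C$-contextual categories are contextual functors under $K$.

## 3. Two lemmas

Call a presheaf *finite* if it has finitely many elements in total.

**Lemma 1.** *The category $K^{op}$ is equivalent to the category of finite presheaves, so $K$ has finite limits. It has a basis $(p_c\colon P_c\to B_c)_{c\in C}$. Every weakly contextual functor out of $K$ is lex.*

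*Proof.* Representables are finite, and finite presheaves are closed under finite colimits. So each $|\Gamma|$ is finite. Conversely, in a non-empty finite presheaf choose an element of maximal sort $c$. Its complement is a subpresheaf, from which the presheaf is recovered by attaching $yc$ along $\partial c$. By induction, every finite presheaf is isomorphic to some $|\Gamma|$.

Choose $B_c\in K$ with an isomorphism $\partial c\cong|B_c|$. Let $P_c$ be obtained from $B_c$ by attaching a cell along this isomorphism. Morphisms $\Gamma\to B_c$ correspond bijectively to attaching maps $\partial c\to|\Gamma|$, so the projections $P_c\to B_c$ form a basis. Also $|P_c|\cong yc$, so $c\mapsto P_c$ is a functor $C^{op}\to K$ and $K(\Gamma,P_c)\cong|\Gamma|(c)$.

For the last claim, composing with representable functors reduces us to a weakly contextual $M\colon K\to\mathbf{Set}$. Let $Z$ be the presheaf $c\mapsto MP_c$, and consider the natural map
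$$M\Gamma\to\widehat C(|\Gamma|,Z),\qquad m\mapsto\big(x\mapsto M(x)(m)\big).$$
Its target is lex in $\Gamma$, so it suffices to show that it is bijective. It is bijective at $1$, and at each $P_c$ by Yoneda. Both sides preserve canonical pullbacks. Hence it is bijective at $\Gamma$ as soon as it is bijective at $B_d$ for each sort $d$ of a cell of $\Gamma$. The cells of $B_c$ have sorts $d<c$. By well-founded induction the map is bijective at every $B_c$, and therefore everywhere. ∎

In particular, for every contextual $f\colon K\to D$ the functor $j\colon K\to\mathbb L_f$ is a theory, since $f$ is lex and $\iota$ reflects limits.

Let $u$ be a family of maps in $\mathcal E$ as above. A *$u$-structure* on a contextual category $D'$ consists of:

- a fully faithful functor $V\colon D'\to\mathcal E$ with $V1$ terminal;
- for each $X\in D'$ and $\gamma\colon VX\to U_c$, an object $X.\gamma$ with parent $X$ and a map $v_\gamma\colon V(X.\gamma)\to\tilde U_c$, such that $(Vp,v_\gamma)$ is a pullback of $u_c$ along $\gamma$.

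For each $s\colon X'\to X$ we require
$$s^*(X.\gamma)=X'.(\gamma\circ Vs),\qquad v_\gamma\circ Vq(s,X.\gamma)=v_{\gamma\circ Vs}.$$
By construction, $\mathrm{Tow}(\mathcal E,u)$ has a $u$-structure with $V=|-|$.

**Lemma 2.** *Let $D$ have a basis $(p_c\colon P_c\to B_c)$, let $\Phi\colon D\to\mathcal E$ be weakly contextual, and let $D'$ have a $(\Phi p_c)_c$-structure. There is exactly one pair $(k,\alpha)$, consisting of a contextual functor $k\colon D\to D'$ and a natural transformation $\alpha\colon Vk\to\Phi$, such that for every $\gamma\colon A\to B_c$*
$$k(\gamma^*P_c)=kA.\bar\gamma,\qquad \Phi q(\gamma,P_c)\circ\alpha_{\gamma^*P_c}=v_{\bar\gamma},\qquad\text{where }\bar\gamma=\Phi\gamma\circ\alpha_A.\tag{$*$}$$
*Moreover, $\alpha$ is invertible.*

*Proof.* Every choice below is forced, which gives uniqueness.

Put $k1=1$, and let $\alpha_1$ be the isomorphism between terminal objects. Suppose that $kA$ and an invertible $\alpha_A$ are defined, and let $A^+$ have parent $A$. Then $A^+=\gamma^*P_c$ for a unique $(c,\gamma)$, and $(*)$ prescribes $kA^+$.

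The component $\alpha_{A^+}$ is a map into the pullback $\Phi A^+=\Phi A\times_{\Phi B_c}\Phi P_c$. By naturality at $p$ and by $(*)$, it must be $(\alpha_A\circ Vp,\ v_{\bar\gamma})$. This map is a pullback of $\alpha_A$, so it is invertible.

For $s\colon A'\to A$, naturality forces $Vks=\alpha_A^{-1}\circ\Phi s\circ\alpha_{A'}$. This defines a functor $k$ preserving lengths, parents and projections.

It remains to check canonical pullbacks. We have $s^*A^+=(\gamma s)^*P_c$ and $\overline{\gamma s}=\bar\gamma\circ Vks$. Hence
$$k(s^*A^+)=kA'.(\bar\gamma\circ Vks)=(ks)^*kA^+.$$
The maps $Vk\,q(s,A^+)$ and $Vq(ks,kA^+)$ both have composite $V(ks\circ p)$ with $Vp$. Both have composite $v_{\overline{\gamma s}}$ with $v_{\bar\gamma}$: the first by $(*)$ and naturality, the second by the definition of a structure. So they are equal, and $V$ is faithful. ∎

## 4. Proof of (3) ≃ (4)

Let $f=\iota j\colon K\to D$ be a contextual functor. By Lemma 1, $NA=D(A,\iota-)$ is a model of $\mathbb L_f$ for every $A\in D$. Consider two conditions on $f$.

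**(a)** The family $(fp_c)_{c\in C}$ is a basis of $D$.

**(b)** The functor $N\colon D\to(\mathrm{Mod}\,\mathbb L_f)^{op}$ is weakly contextual.

**Proposition 3.** *Every theory $j\colon K\to\mathbb L$ is isomorphic to $\mathbb L_f$ for some $f$ satisfying (a) and (b).*

*Proof.* Let $\mathcal E=(\mathrm{Mod}\,\mathbb L)^{op}$, and let $H\colon\mathbb L\to\mathcal E$ be the fully faithful functor $\Gamma\mapsto\mathbb L(\Gamma,-)$. By Yoneda, $\mathcal E(M,H-)\cong M$ for every model $M$. Hence $Hj$ is lex.

Put $D=\mathrm{Tow}(\mathcal E,(Hjp_c)_c)$. Lemma 2 gives a contextual functor $f\colon K\to D$ and an isomorphism $\alpha\colon|f-|\cong Hj$. Define $\iota\colon\mathbb L\to D$ by $\iota\Gamma=f\Gamma$ and $\iota t=\alpha^{-1}\circ Ht\circ\alpha$. Then $\iota$ is fully faithful and $\iota j=f$, so $\mathbb L\cong\mathbb L_f$.

Taking $\gamma=1_{B_c}$ in $(*)$ gives $fP_c=fB_c.\alpha_{B_c}$. Hence $s^*fP_c=A.(\alpha_{B_c}s)$ for every $s\colon A\to fB_c$. Since $\alpha_{B_c}$ is invertible, (a) holds.

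Finally, $NA\cong\mathcal E(|A|,H-)\cong|A|$ naturally in $A$, and $|-|$ is weakly contextual. So (b) holds. ∎

**Proposition 4.** *If $f$ satisfies (a) and (b), then $f$ is a $C$-contextual category.*

*Proof.* Let $h\colon\mathbb L_f\to D'$ be such that $g=hj$ is contextual. By Lemma 1, $D'(X,h-)$ is a model for each $X\in D'$. Define
$$\Phi\colon D\to\widehat{D'},\qquad \Phi(A)(X)=\mathrm{Hom}_{\mathrm{Mod}\,\mathbb L_f}\big(NA,\ D'(X,h-)\big).$$
This is the presheaf that the value at $A$ of the right Kan extension of $h$ along $\iota$ should represent. By (b), $\Phi$ is weakly contextual. Since $N\iota\Gamma\cong\mathbb L_f(\Gamma,-)$, Yoneda gives a natural isomorphism
$$\beta\colon yh\cong\Phi\iota,\qquad\beta_\Gamma(x)=\big(\iota t\mapsto ht\circ x\big).$$

In particular, $\beta$ identifies $\Phi fp_c$ with $y(gp_c)$. The canonical pullbacks of $D'$ therefore give it a $(\Phi fp_c)_c$-structure with $V=y$. Explicitly, each map $\gamma\colon yX\to\Phi fB_c$ is $\beta_{B_c}\circ y\delta$ for a unique $\delta\colon X\to gB_c$, and we put
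$$X.\gamma=\delta^*gP_c,\qquad v_\gamma=\beta_{P_c}\circ y\,q(\delta,gP_c).$$
So Lemma 2 applies both to $\Phi$ on $D$, by (a), and to $\Phi f$ on $K$. In either case we have the following.

> **(†)** Let $k$ be contextual and $\alpha$ natural. If $(k,\alpha)$ agrees with $(g,\beta)$ on the basis objects and their parents, then it satisfies $(*)$.

Indeed, naturality at $\gamma$ gives $\bar\gamma=\beta_{B_c}\circ y(k\gamma)$. The first equation of $(*)$ then holds because $k$ preserves canonical pullbacks, and the second is naturality at $q$.

*Existence.* Let $(k,\alpha)$ be the pair that Lemma 2 gives for $\Phi$. Since $f$ is contextual, $(kf,\alpha f)$ satisfies $(*)$ for $\Phi f$. By (†), so does $(g,\beta j)$. These two pairs are therefore equal. Thus $k\iota$ and $h$ agree on objects, and the natural isomorphisms $\alpha\iota\colon yk\iota\cong\Phi\iota$ and $\beta\colon yh\cong\Phi\iota$ have the same components. Hence $k\iota=h$.

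*Uniqueness.* Let $k'$ be contextual with $k'\iota=h$. Define $\alpha'\colon yk'\to\Phi$ by
$$\alpha'_A(x)=\big(a\mapsto k'a\circ x\big),\qquad x\colon X\to k'A,\quad a\colon A\to\iota\Gamma.$$
This is natural, and $\alpha'\iota=\beta$. By (†) the pair $(k',\alpha')$ satisfies $(*)$, so $k'=k$. ∎

**Proof of the theorem.** A contextual functor $k$ under $K$, from $f=\iota j$ to $f'=\iota'j'$, restricts to a unique morphism of theories $r\colon\mathbb L_f\to\mathbb L_{f'}$ with $k\iota=\iota'r$. This makes $f\mapsto\mathbb L_f$ a functor from (4) to (3). It is fully faithful by the defining property of $f$, applied to $h=\iota'r$. It is essentially surjective by Propositions 3 and 4. Together with the classical equivalences (1) ≃ (2) ≃ (3), this proves the theorem. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

### 5.1 An intrinsic characterisation

**Corollary 5.** *A contextual functor $f\colon K\to D$ is a $C$-contextual category if and only if it satisfies (a) and (b).*

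*Proof.* One direction is Proposition 4. Conversely, let $f$ be $C$-contextual. Proposition 3 gives $f'$ satisfying (a) and (b), with $\mathbb L_{f'}\cong\mathbb L_f$. By the theorem, $f\cong f'$ under $K$. ∎

It is asked in [LS, §1.4] whether every contextual category is $C$-contextual for some $C$. The answer is no, because some contextual categories have no basis (compare [Al]).

For an example, take $\mathrm{Tow}(\mathbf{Set},u)$, where $u$ is the single map $\{(n,i)\in\mathbb N^2:i<n\}\to\mathbb N$, $(n,i)\mapsto n$. Every $|A|$ is finite. A tower with $|A|=\varnothing$ is the parent of exactly one object and has exactly one map to each object. So a basis would have exactly one member $P\to B$. Then there would be finitely many objects of length one, one for each element of $|B|$. But there is one for each $n\in\mathbb N$.

### 5.2 Free replacements need not exist

Let $W$ be a finite cell complex of models, as in Proposition 3. A *free replacement* of $W$ is a map $r\colon F\Gamma\to W$ from the free model on a finite presheaf, through which every other such map factors. In particular, $r$ is surjective on elements of each sort. The proof of essential surjectivity in [LS, §1.4] relies on the proposition that every $W$ has a free replacement.

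**Proposition 6.** *For the theory of strict 2-categories over 2-globular sets, there is a complex with three cells that has no free replacement.*

*Proof.* Let $W$ be freely generated by an object $x$, an arrow $a\colon x\to x$ and a 2-cell $a^2\Rightarrow a$. Its arrows are the distinct powers $a^n$ for $n\ge0$, and there is a 2-cell $a^n\Rightarrow a$ for every $n\ge1$.

There is no 2-cell $a^n\Rightarrow a^0$ with $n\geq 1$. To see this, consider the one-object 2-category with arrows $(\mathbb N,+)$ that has a unique 2-cell $n\Rightarrow m$ when $n,m$ are both zero or both positive, and none otherwise. It receives a 2-functor from $W$ with $a\mapsto1$.

Let $r\colon F\Gamma\to W$ be any 2-functor, where $\Gamma$ is a finite 2-globular set. Write $r(e)=a^{n(e)}$ for each edge $e$ of $\Gamma$, and choose $\ell\ge 1$ bounding all $n(e)$. By the interchange law, every 2-cell of $F\Gamma$ is a possibly empty horizontal composite of 2-cells $e_i\Rightarrow e_i'$ between single edges.

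Suppose the image of such a composite has target $a$. Then $n(e_i')=0$ for all but one $i$, and by the above $n(e_i)=0$ for the same indices. So the image has source $a^n$ with $n\le\ell$. Hence $r$ misses every 2-cell $a^{\ell+1}\Rightarrow a$. ∎

## Appendix. The classical equivalences

This material is standard; see [BMW, §3]. Write $\Gamma$ for $|\Gamma|$. By local finiteness, the finite presheaves are exactly the finitely presentable ones. We use two facts from [AR, Ch. 1]:

- every presheaf is the filtered colimit of the finite presheaves mapping to it;
- the nerve $\nu Z=\widehat C(|-|,Z)$ is an equivalence from $\widehat C$ to the category of lex functors $K\to\mathbf{Set}$.

**(1) ≃ (2).** A cartesian $C$-collection is a functor $K^{op}\to\widehat C$. Restriction and left Kan extension identify collections with finitary endofunctors of $\widehat C$. The monoidal product of collections is defined by transporting composition along this equivalence. So monoids in collections are finitary monads.

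**The definition of a theory.** In [LS], a theory is an identity-on-objects functor $j\colon K^{op}\to\Theta$ such that $j^*j_!$ preserves the essential image of $\nu$. That image is the closure of the representables under filtered colimits. The functor $j^*j_!$ preserves colimits and sends the representable at $\Delta$ to $\Theta(j-,\Delta)$. So the condition says that each $\Theta(j-,\Delta)$ is lex on $K$. Equivalently, $K\to\Theta^{op}$ is lex, which is our definition with $\mathbb L=\Theta^{op}$.

**(2) ≃ (3).** A finitary monad $T$ gives the theory $\Theta_T(\Gamma,\Delta)=\widehat C(\Gamma,T\Delta)$. Postcomposition with $b\colon\Delta\to T\Xi$ is given by $b^\sharp=\mu\circ Tb$. For any finitary functor $T$, the maps $Tb\colon T\Delta\to TT\Xi$ with $\Delta$ finite form a colimit cocone.

A morphism $\Theta_T\to\Theta_{T'}$ is natural in $\Gamma$ and $\Delta$, so it comes from a unique natural transformation $\varphi\colon T\to T'$. A given $\varphi$ yields a morphism of theories exactly when $\varphi\eta=\eta'$ and $\varphi\circ b^\sharp=(\varphi b)^\sharp\circ\varphi$ for all $b$. By the colimit just noted, the second condition is $\varphi\mu=\mu'\circ T'\varphi\circ\varphi T$. So $T\mapsto\Theta_T$ is fully faithful.

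Given a theory $\Theta$, the isomorphisms $\Theta(j-,\Delta)\cong\nu(T\Delta)$ define $T$ on finite presheaves, and hence a finitary endofunctor. Identities give $\eta$. Postcomposition with $b\colon\Delta\to T\Xi$ gives $b^\sharp\colon T\Delta\to T\Xi$, and
$$(\eta w)^\sharp=Tw,\qquad b^\sharp\eta=b,\qquad(e^\sharp b)^\sharp=e^\sharp b^\sharp .$$
It follows that $(bw)^\sharp=b^\sharp\circ Tw$. So the maps $b^\sharp$ induce $\mu_\Xi\colon TT\Xi\to T\Xi$ with $\mu\circ Tb=b^\sharp$. Naturality of $\mu$ and the monad laws reduce to the displayed equations after precomposing with the jointly epimorphic families $b$, $Tb$ and $TTe\circ Tb$. Thus $T$ is a finitary monad with $\Theta_T\cong\Theta$. ∎
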